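\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Entrywise $\ell_p$ Low-Rank Approximation of\\
Positive Semidefinite Matrices in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sublinear time, relative-error algorithm for low-rank approximation of a positive semidefinite (PSD) matrix in the entrywise $\ell_p$ norm, for every fixed $1\le p<\infty$. Given any $n\times n$ PSD matrix $A$, it reads
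\[
nk^{\max(1,p/2)}\cdot\poly(\log n/\epsilon)+\poly(k\log n/\epsilon)
\]
entries and returns the factors of a rank-$k$ matrix $B$ for which $\sum_{i,j}|A_{ij}-B_{ij}|^p$ is within a factor $1+\epsilon$ of the minimum. Its running time is $n\cdot\poly(k\log n/\epsilon)+2^{\poly(k/\epsilon)}$. A guarantee of this kind was previously known only for $p=2$. We also prove that every constant factor approximation needs $\Omega(\min(nk^{\max(1,p/2)},n^2))$ queries. For constant $\epsilon$ and $n\ge\poly(k)$, this determines the query complexity up to logarithmic factors, for each $p$. The algorithm extends to Euclidean and $\ell_1$ distance matrices. For $p=\infty$, we show that the best approximation ratio achievable with subquadratically many queries, when the output rank is unrestricted, is $\sqrt k$ up to a factor $O(\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

The quality of a low-rank approximation depends on how its errors are charged. The usual choice is the sum of squared errors, which the singular value decomposition minimizes. The sum of absolute errors is far less sensitive to outliers, while higher powers favor approximations that are accurate in every entry. All of these are cases of \emph{entrywise $\ell_p$ low-rank approximation}: given $A\in\R^{n\times n}$, find $B$ of rank at most $k$ with
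\begin{equation}\label{eq:goal}
\norm{A-B}_p^p\le(1+\epsilon)\,\OPT,\qquad
\OPT=\min_{\rank(B')\le k}\norm{A-B'}_p^p,
\end{equation}
where $\norm{M}_p^p=\sum_{i,j}|M_{ij}|^p$.

For $p\ne2$ the problem is considerably harder than for $p=2$. Gillis and Vavasis \cite{GV18} proved that its exact version is NP-hard for $p=1$. Song, Woodruff and Zhong \cite{SWZ17} gave the first approximation algorithms, including a $\poly(k)\log n$ approximation for $p=1$ in input sparsity time, and Chierichetti et al.\ \cite{CGK17} treated all $p\ge1$. Ban et al.\ \cite{BBB19} achieved \eqref{eq:goal} for $p<2$ in time $n^{\poly(k/\epsilon)}$, for polynomially bounded integer entries. Mahankali and Woodruff \cite{MaW21} reduced the time to $\poly(n)+2^{\poly(k/\epsilon)}$ at the price of output rank $3k$. Recently, Anderson, Bakshi and Hopkins \cite{ABH26} obtained approximation schemes for even $p>2$ by rounding convex relaxations.

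Each of these algorithms reads its whole input. For unstructured matrices there is no alternative: a matrix with one nonzero entry has $\OPT=0$, so that entry has to be found.

\subsection{Entrywise Approximation of Positive Semidefinite Matrices}

Kernel, covariance and distance matrices are typically dense and given implicitly, so that producing their entries is itself the main cost. For such matrices and $p=2$, most entries are not needed. Musco and Woodruff \cite{MW17} achieved \eqref{eq:goal} for any positive semidefinite (PSD) $A$ from $\tilde O(nk/\epsilon^{2.5})$ entries, and proved a lower bound of $\Omega(nk/\epsilon)$. Bakshi, Chepurko and Woodruff \cite{BCW20} matched this bound up to logarithmic factors. Bhattacharjee, Epperly, Musco and Tian \cite{BEMT26} recently gave a much simpler algorithm with additive Frobenius norm error. They also showed how to sample an entry of a PSD matrix with probability proportional to $|A_{ij}|^p$ in $O(n)$ time.

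The relative-error algorithms depend on the link between the Frobenius norm and the spectrum. They sample by ridge leverage scores, and their analyses use orthogonal projections and the Pythagorean theorem. An entrywise $\ell_p$ norm is not a function of the spectrum, and its optimal solutions can be unrelated to the leading eigenvectors. To our knowledge, for no $p\neq 2$ was a constant factor approximation with $o(n^2)$ queries known, even with $k=1$ and unlimited computation. This leaves the question of whether PSD matrices admit sublinear relative-error approximation for any other $p$, and if so, how many entries are needed.

\subsection{Our Results}

We answer this question for every fixed $1\le p<\infty$. Write
\[
\kappa=k^{\max(1,p/2)}.
\]
Our main algorithm achieves \eqref{eq:goal} for an arbitrary PSD matrix using $n\kappa\cdot\poly(\log n/\epsilon)+\poly(k\log n/\epsilon)$ queries and $n\cdot\poly(k\log n/\epsilon)+2^{\poly(k/\epsilon)}$ time (Theorem~\ref{thm:main}). The output has rank at most $k$, and the bounds do not depend on the magnitudes of the entries. For $p=1$ the exponential term can be removed if a $\poly(k)$ approximation is acceptable (Corollary~\ref{cor:poly}).

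The factor $n\kappa$ cannot be improved. Any constant factor approximation requires $\Omega(\min(n\kappa,n^2))$ queries, even if its output may have arbitrary rank (Theorem~\ref{thm:lower}). Thus for constant $\epsilon$, and $n$ at least a sufficiently large power of $k$, the query complexity is $\tilde\Theta(nk^{\max(1,p/2)})$. In terms of $n$ and $k$, the robust $\ell_1$ objective needs no more entries than the Frobenius norm does, up to logarithms, while every $p>2$ needs polynomially more.

For $p=\infty$ constant factors are out of reach. We obtain ratio $O(\sqrt k)$ with $\tilde O(nk)$ queries and output rank $\tilde O(k)$, and show that ratio $o(\sqrt{k/\log n})$ requires $\Omega(n^2)$ queries (Theorem~\ref{thm:inf}). Finally, the main algorithm applies to all distance matrices of negative type (Corollary~\ref{cor:dist}). Table~\ref{tab} compares these bounds with earlier ones.

\begin{table}[ht]
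\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Source}&\textbf{Input}&\textbf{Norm}&\textbf{Ratio}&\textbf{Entries read}\\\hline
\cite{SWZ17}&general&$p=1$&$\poly(k)\log n$&all\\\hline
\cite{BBB19}&general&$p<2$&$1+\epsilon$&all\\\hline
\cite{MaW21}&general&$1\le p<2$&$1+\epsilon$, rank $3k$&all\\\hline
\cite{ABH26}&general&even $p$&$1+\epsilon$&all\\\hline
\cite{MW17}&PSD&$p=2$&$1+\epsilon$&$\tilde O(nk/\epsilon^{2.5})$\\\hline
\cite{BCW20}&PSD&$p=2$&$1+\epsilon$&$\tilde O(nk/\epsilon)$\\\hline
\multicolumn{5}{|c|}{\textbf{Our Results}}\\\hline
Theorem~\ref{thm:main}&PSD&$1\le p<\infty$&$1+\epsilon$&$n\kappa\cdot\poly(\log n/\epsilon)$\\\hline
Theorem~\ref{thm:lower}&PSD&$1\le p<\infty$&any constant&$\Omega(n\kappa)$\\\hline
Theorem~\ref{thm:inf}&PSD&$p=\infty$&$O(\sqrt k)$, rank $\tilde O(k)$&$\tilde O(nk)$\\\hline
Theorem~\ref{thm:inf}&PSD&$p=\infty$&$o(\sqrt{k/\log n})$&$\Omega(n^2)$\\\hline
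\end{tabular}
\caption{Entrywise $\ell_p$ low-rank approximation, with $\kappa=k^{\max(1,p/2)}$. The bounds are shown for $n\ge\poly(k/\epsilon)$.}
\label{tab}
\end{table}

\subsection{Algorithm Overview}

The algorithm maintains a rank-$k$ matrix $B$. In each round it replaces $B$ by a matrix of cost at most $\OPT+\frac\epsilon4\norm{A-B}_p^p$, so $O(\log n)$ rounds turn a $\poly(n)$ approximation into a $1+\epsilon$ approximation. There are three ingredients.

The first is a way to sample entries of the residual $E=A-B$ with probability proportional to $|E_{ij}|^p$. As in \cite{MM17,MW17}, we regard the entries of $A$ as inner products of unknown vectors, and project these vectors onto the span of a few of them. This gives a Nystr\"om approximation $N$ for which $A-N$ is PSD, so the diagonal of $A-N$ bounds all of its entries. We show that $\tilde O(k)$ vectors suffice to make the $p$th powers of these bounds sum to about $n\cdot\OPT$. Since every residual has cost at least $\OPT$, the rejection sampling idea of \cite{BEMT26} then produces a sample from \emph{any} residual with about $n$ queries. This is the only place where positive semidefiniteness is used.

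We can afford about $\kappa$ such samples, which is far too few to estimate all row and column norms of $E$. The second ingredient shows that this does not matter. We read the rows and columns through the sampled entries and form crude estimates $a_i,b_j$ of the relative row and column masses. We then set to zero each entry of $E$ whose share of the cost is much larger than $\kappa a_ib_j$. This may delete almost all of $E$. Nevertheless, no low-rank matrix could have fitted the deleted entries, and so the costs of all competitive solutions drop by nearly the same amount. The argument is a two-sided analogue of the partition by sensitivity used for active regression in \cite{MMWY22}, with the difference that our subspace is unknown. Deleting entries according to row and column norms also appears in eigenvalue estimation \cite{BDD24}.

The remaining residual is bounded by a known product distribution. The third ingredient is that, for such a matrix, a small column sample preserves the $\ell_p$ cost of every $k$-dimensional subspace. We then follow the scheme used for the Frobenius norm in \cite{MW17}: sample columns, sample rows, solve the small problem, and return to the full matrix by sampled regression. The small problem can be solved by enumeration. The regressions use the coresets of Woodruff and Yasuda \cite{WY24} and read only about $\kappa$ full rows and columns.

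\subsection{Some Intuition on the Error Guarantee}

Two examples with $p=k=1$ show why the existing PSD algorithms do not suffice. Let $J_m$ be the $m\times m$ all ones matrix. If $A$ is block diagonal with blocks $(2n)$ and $J_{n-1}$, the best Frobenius norm approximation keeps the single large entry and has $\ell_1$ cost $(n-1)^2$. Keeping the other block costs only $2n$. So even an exact singular value decomposition can lose a factor $\Omega(n)$.

Next, let $A$ be the identity with a copy of $J_m$ on a random set of $m=n^{0.6}$ indices. Then $\OPT\le n$, while missing the block costs about $n^{1.2}$. The diagonal says nothing about the block, and finding it by reading whole columns takes about $n^{0.4}$ columns. Probing single entries finds it after about $n^{0.8}$ queries. Our algorithm therefore probes single entries in order to decide which columns to read.

\subsection{Open Questions}

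We have not optimized the dependence on $\epsilon$, and our lower bound does not address it. We do not know if the additive $\poly(k\log n/\epsilon)$ term in the query bound is necessary, so the complexity remains open when $k$ is a large fractional power of $n$. For general matrices and $1<p<2$, time exponential in a power of $k$ is needed under the Small Set Expansion and Exponential Time Hypotheses \cite{BBB19}; we do not know if this persists for PSD inputs. Lastly, our output need not be symmetric or PSD, and it would be interesting to impose these constraints.

\subsection{Paper Outline}

\noindent\textbf{Section \ref{sec:residual}: Residual Sampling.} We bound the error of a Nystr\"om approximation entrywise, and use this to sample from the residual of any rank-$k$ matrix.

\smallskip\noindent\textbf{Section \ref{sec:flat}: Flattening the Residual.} We delete the entries that no low-rank matrix can fit.

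\smallskip\noindent\textbf{Section \ref{sec:rowcol}: Column and Row Sampling.} We solve the flattened problem up to additive error.

\smallskip\noindent\textbf{Section \ref{sec:full}: Full Algorithm.} We combine these steps and prove the upper bounds.

\smallskip\noindent\textbf{Section \ref{sec:lower}: Query Lower Bound.} We show that $\Omega(\min(n\kappa,n^2))$ queries are necessary.

\smallskip\noindent\textbf{Section \ref{sec:ext}: Extensions.} We treat $p=\infty$ and distance matrices.

\paragraph{Conventions.}
Throughout, $p\in[1,\infty)$ is fixed, $\norm{\cdot}$ is the entrywise $\ell_p$ norm of a vector or matrix, and constants and degrees of polynomials may depend on $p$. We take $1\le k\le n$, and ``rank-$k$'' means of rank at most $k$. We write $\opt_k(M)$ for the minimum of $\norm{M-B}^p$ over rank-$k$ matrices $B$, so $\OPT=\opt_k(A)$, and we let $B^*$ attain $\OPT$. A best rank-$k$ approximation of $M$ in the \emph{Frobenius} norm is denoted $[M]_k$. Rows and columns are written $M_{i:}$ and $M_{:j}$. Low-rank matrices are always stored as factors. Running times are in the real arithmetic model, with unit cost powers and random numbers, and with exact singular value decompositions in polynomial time. In the upper bounds we assume that $n$ exceeds a large constant, which can be arranged by padding with zeros.

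\section{Residual Sampling}\label{sec:residual}

Everything we need from positive semidefiniteness is contained in the following object.

\begin{definition}[Envelope]\label{def:env}
A $\rho$-envelope for $A$ is a matrix $N$ of rank $O(k\log^2n)$ together with a vector $d\in\R_{\ge0}^n$ such that
\[
|A_{ij}-N_{ij}|\le\sqrt{d_id_j}\ \text{ for all }i,j,
\qquad\text{and}\qquad
\sum_{i,j}(d_id_j)^{p/2}\le\rho\cdot\OPT .
\]
\end{definition}

We construct an envelope by repeatedly sampling uniformly and discarding the half of the indices that are best approximated. This scheme is used for column subset selection in \cite{CGK17,MaW21}. Here it is run on the unknown vectors whose Gram matrix is $A$, and analyzed by a leave-one-out argument in the style of \cite{CLM15}.

\begin{lemma}[Computing an Envelope]\label{lem:env}
For any PSD $A$, one can compute with probability at least $1-n^{-2}$ a $\rho$-envelope with $\rho=O(n+k^p\log^2n)$, using $O(nk\log^2n)$ queries and $n\cdot\poly(k\log n)$ time.
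\end{lemma}

\begin{proof}
Write $A_{ij}=\langle x_i,x_j\rangle$. For $T\subseteq[n]$ let $N(T)=A_{:T}A_{TT}^+A_{T:}$. Then $A-N(T)$ is the Gram matrix of the components of the $x_i$ orthogonal to $\mathrm{span}\{x_j:j\in T\}$. Its diagonal entry $d_i(T)$ is the squared Euclidean distance from $x_i$ to this span, and can only decrease as $T$ grows. By Cauchy--Schwarz, $N(T)$ and $d(T)$ satisfy the first condition of Definition~\ref{def:env}. They can be computed from the diagonal of $A$ and the columns in $T$.

Start with $T=\emptyset$ and $I=[n]$, and let $s=16k$. While $m=|I|$ is positive, draw $\lceil3\log_2n\rceil$ batches, each consisting of $s-1$ independent uniform elements of $I$, and add them to $T$. Then remove from $I$ the $\lceil m/2\rceil$ indices with smallest $d_i(T)$. There are at most $1+\log_2n$ rounds, so in the end $|T|=O(k\log^2n)$. We return $N(T)$ and $d(T)$, within the stated costs.

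Fix a round. We claim that with probability at least $1-n^{-3}$, every removed index has
\[
d_i(T)\le\tau:=32\Big[(\OPT/m)^{1/p}+s\,(\OPT/m^2)^{1/p}\Big].
\]
Let $i_1,\dots,i_s$ be independent uniform elements of $I$. Let $\delta_a$ be the squared distance from $x_{i_a}$ to the span of the other $s-1$ sampled vectors. Form the $s\times s$ matrices $\bar A=(A_{i_ai_b})$, $\bar B=(B^*_{i_ai_b})$ and $\bar E=\bar A-\bar B$. Let $P$ be the orthogonal projection onto the orthogonal complement of the column span of $\bar B$. Since $\tr(I_s-P)\le k$, at most $2k=s/8$ positions $a$ have $P_{aa}<1/2$. For every other position,
\[
(P\bar AP)_{aa}=\Big\|\sum_bP_{ab}x_{i_b}\Big\|_2^2\ge P_{aa}^2\,\delta_a\ge\delta_a/4 .
\]
As $P\bar B=0$ and $P\bar AP$ is PSD, this gives
\begin{equation}\label{eq:trace}
\sum_{a:\,P_{aa}\ge1/2}\delta_a\le4\tr(P\bar AP)=4\tr(P\bar E).
\end{equation}
The entries of $P$ lie in $[-1,1]$, so $\tr(P\bar E)\le\sum_{a,b}|\bar E_{ab}|$. By Jensen's inequality, $\E|\bar E_{aa}|\le(\OPT/m)^{1/p}$, and $\E|\bar E_{ab}|\le(\OPT/m^2)^{1/p}$ for $a\ne b$. Hence the sum in \eqref{eq:trace} has expectation at most $s\tau/8$, and in expectation at most $s/8$ of its terms exceed $\tau$. Altogether at most $s/4$ positions have $\delta_a>\tau$ in expectation. By symmetry, $\Pr[\delta_s>\tau]\le1/4$.

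Thus, for a single batch $T_0$, the expected fraction of $i\in I$ with $d_i(T_0)>\tau$ is at most $1/4$. With probability at least $1/2$ this fraction is at most $1/2$. Some batch has this property with probability at least $1-n^{-3}$, which proves the claim.

If the claim holds in every round, the indices removed in a round of size $m$ contribute at most $m\tau^{p/2}=O(\sqrt m+k^{p/2})\sqrt{\OPT}$ to the final value of $\sum_id_i^{p/2}$. Since $m$ at least halves each time,
\[
\sum_id_i^{p/2}=O(\sqrt n+k^{p/2}\log n)\sqrt{\OPT}.
\]
Squaring gives the second condition of Definition~\ref{def:env}.
\end{proof}

To use an envelope in sublinear time, and not just with few queries, we need a standard tool.

\begin{lemma}[Well-Conditioned Bases \cite{DDH09}]\label{lem:basis}
Given a basis of an $r$-dimensional subspace of $\R^n$, $r\ge1$, one can compute in $n\cdot\poly(r\log n)$ time a matrix $Y\in\R^{r\times n}$ whose rows span the subspace, such that $\norm Y=1$ and $\norm g\le O(r^3)\norm{g^TY}$ for all $g\in\R^r$.
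\end{lemma}

\begin{lemma}[Sampling the Residual]\label{lem:sample}
Suppose that $\OPT>0$ and that we have a $\rho$-envelope, $\rho\ge1$. Given a rank-$k$ matrix $B$ and an integer $s$, let $E=A-B$. One can draw $s$ independent pairs $(i,j)$ from the distribution $|E_{ij}|^p/\norm E^p$, and compute a number $W$ which satisfies $\norm E^p\le W\le4\norm E^p$ with probability $1-2e^{-\Omega(s)}$. In expectation this takes $O(s\rho)$ queries and $(n+s\rho)\poly(k\log n)$ time.
\end{lemma}

\begin{proof}
Let $r=\rank(N-B)$ and write $N-B=GY$, where $Y$ is given by Lemma~\ref{lem:basis} for the row span of $N-B$. (If $r=0$, omit the corresponding terms below.) Define
\begin{align*}
\Phi_{ij}&=2^{p-1}\big(|N_{ij}-B_{ij}|^p+(d_id_j)^{p/2}\big),\\
\Psi_{ij}&=2^{p-1}\big(r^{p-1}\norm{G_{i:}}^p\norm{Y_{:j}}^p+(d_id_j)^{p/2}\big).
\end{align*}
By convexity of $|x|^p$ we have $|E_{ij}|^p\le\Phi_{ij}\le\Psi_{ij}$, and both bounds can be evaluated without queries. Since $\norm{N-B}\le\norm{A-N}+\norm E$, $\norm{A-N}^p\le\rho\,\OPT$ and $\OPT\le\norm E^p$,
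\[
\sum_{i,j}\Phi_{ij}=O(\rho)\norm E^p,\qquad
Z:=\sum_{i,j}\Psi_{ij}\le\poly(k\log n)\cdot\rho\norm E^p .
\]
The second bound uses $\norm G\le O(r^3)\norm{N-B}$. The distribution $\Psi/Z$ is a mixture of two explicit product distributions. After $n\cdot\poly(k\log n)$ preprocessing time, we know $Z$ and can sample from this distribution in $O(\log n)$ time.

In one trial we draw $(i,j)\sim\Psi/Z$ and a uniform $\xi\in[0,\Psi_{ij}]$. If $\xi>\Phi_{ij}$ we reject without a query. Otherwise we query $A_{ij}$, and accept if $\xi\le|E_{ij}|^p$. A trial accepts $(i,j)$ with probability $|E_{ij}|^p/Z$, so accepted pairs have the required distribution. Let $R$ be the number of trials needed for $s$ acceptances. Then $\E R=sZ/\norm E^p$, which gives the time bound. By Wald's identity the expected number of queries is $\E R\cdot\sum_{i,j}\Phi_{ij}/Z=O(s\rho)$. By a Chernoff bound, $R$ is within a factor $2$ of its mean with probability $1-2e^{-\Omega(s)}$, so we may take $W=2sZ/R$.
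\end{proof}

\section{Flattening the Residual}\label{sec:flat}

We next replace $A$ by a matrix whose residual is spread out in a known way.

\begin{definition}[Flat Matrix]\label{def:flat}
For $\sigma>0$, a matrix $M$ is $\sigma$-flat if $M=L+F$, where $\rank(L)\le k$ and $|F_{ij}|^p\le\sigma a_ib_j$ for some probability vectors $a,b$. An algorithm that receives a flat matrix is given $L,a,b,\sigma$ explicitly, and has query access to $M$.
\end{definition}

A $\sigma$-flat matrix has $\opt_k(M)\le\norm F^p\le\sigma$, and its transpose is also $\sigma$-flat. The reason we can flatten the residual is that low-rank matrices obey a product bound of the same type. This comes from the following standard property of $\ell_p$ Lewis weights.

\begin{lemma}[Lewis \cite{Lew78}; see also \cite{MMWY22}]\label{lem:lewis}
For any subspace of $\R^n$ of dimension at most $r$, there is a probability vector $v$ such that $|x_j|^p\le r^{\max(1,p/2)}\,v_j\norm x^p$ for all $j$ and all $x$ in the subspace.
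\end{lemma}

We also use the following inequality, valid for real $|y|\le|x|$ and $0<\eta\le1$, with a constant $C_0\ge1$ depending only on $p$:
\begin{equation}\label{eq:scalar}
\big|\,|x-y|^p-|x|^p-|y|^p\,\big|\le\tfrac\eta2|x|^p+C_0\,\eta^{1-p}|y|^p .
\end{equation}
Indeed, by the mean value theorem the left side is at most $p2^{p-1}|x|^{p-1}|y|+|y|^p$. The first term is at most $\frac\eta2|x|^p$ when $|y|\le\eta|x|/(p2^p)$, and is $O(\eta^{1-p})|y|^p$ otherwise.

\begin{lemma}[Flattening]\label{lem:flatten}
Suppose that $\OPT>0$ and that we have a $\rho$-envelope, $\rho\ge 1$. Let $B$ be a given rank-$k$ matrix, $E=A-B$ and $0<\eta\le1$. There are explicit parameters $\Gamma=O(\kappa/\eta^{5p})$, $\Gamma\ge1$, and $s=O(\kappa\log n/\eta^{4p})$ for which the following holds. With $O(s(n+\rho))$ queries and $s(n+\rho)\poly(k\log n)$ time in expectation, one can construct a $\sigma$-flat matrix $A'$, each of whose entries can be found with one query to $A$ and $O(k)$ time. It satisfies $\norm{A'-B}\le\norm E$. Moreover, with probability at least $1-n^{-2}$ we have $\sigma\le4\Gamma\norm E^p$ and, for every rank-$k$ matrix $B'$,
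\begin{equation}\label{eq:shift}
\Big|\,\norm{A-B'}^p-\norm{A'-B'}^p-\Delta\,\Big|\le\eta\big(\norm E^p+\norm{B'-B}^p\big),
\end{equation}
where $\Delta=\norm{A-A'}^p$ does not depend on $B'$.
\end{lemma}

\begin{proof}
Let $C$ be a large constant and set
\[
\theta=\frac{\eta^p}{10C_0},\qquad
\Lambda=\frac{(2k)^{\max(1,p/2)}}{\theta^3},\qquad
\Gamma=\frac{4\Lambda}{\theta^2},\qquad
s=\Big\lceil\frac{C\Lambda\log n}{\theta}\Big\rceil .
\]
Use Lemma~\ref{lem:sample} to obtain $W$ and pairs $(i_1,j_1),\dots,(i_s,j_s)$. Read the rows $i_t$ and columns $j_t$ of $A$, and form the probability vectors
\[
a_i=\frac1s\sum_{t=1}^s\frac{|E_{ij_t}|^p}{\norm{E_{:j_t}}^p},\qquad
b_j=\frac1s\sum_{t=1}^s\frac{|E_{i_tj}|^p}{\norm{E_{i_t:}}^p}.
\]
Put $\sigma=\Gamma W$ and $\Omega=\{(i,j):|E_{ij}|^p>\sigma a_ib_j\}$. Let $A'$ agree with $B$ on $\Omega$ and with $A$ elsewhere. Then $A'$ is $\sigma$-flat with $L=B$. All claims except \eqref{eq:shift} follow from the construction and Lemma~\ref{lem:sample}.

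For the analysis, scale so that $\norm E=1$, and assume $1\le W\le4$. Let $H_{ij}=|E_{ij}|^p$, and let $\mu_i$ and $\nu_j$ be the row and column sums of $H$. We will show that, with high probability, every $X$ with $\rank(X)\le2k$ and $\norm X=1$ satisfies
\begin{equation}\label{eq:overlap}
\sum_{(i,j)\in\Omega}\min(H_{ij},|X_{ij}|^p)\le5\theta .
\end{equation}
Call $(i,j)$ \emph{heavy} if $H_{ij}>\Lambda\mu_i\nu_j$, and \emph{light} otherwise. This classification depends on neither $X$ nor the sample.

\medskip\noindent\textbf{Heavy entries.}
Let $u_i=\norm{X_{i:}}^p$, and let $v$ be given by Lemma~\ref{lem:lewis} for the row span of $X$. Both are probability vectors, and $|X_{ij}|^p\le\theta^3\Lambda u_iv_j$. The rows with $\mu_i<\theta u_i$ have total $H$-mass at most $\theta$, and so do the columns with $\nu_j<\theta v_j$. A heavy entry outside these rows and columns satisfies
\[
|X_{ij}|^p\le\theta\Lambda\mu_i\nu_j\le\theta H_{ij}.
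\]
Hence the heavy entries contribute at most $3\theta$ to \eqref{eq:overlap}.

\medskip\noindent\textbf{Light entries.}
Let $\mu_i'$ be the $H$-mass of the light entries in row $i$. Call the row \emph{visible} if $\mu_i'\ge\theta\mu_i>0$, and define visible columns in the same way. Fix a visible row $i$. The indices $j_t$ are independent with distribution $\nu$, so the variables
\[
\mathbf 1[(i,j_t)\text{ is light}]\cdot H_{ij_t}/\nu_{j_t},\qquad t=1,\dots,s,
\]
are independent, lie in $[0,\Lambda\mu_i]$, and have mean $\mu_i'$. Their average is at most $a_i$. A Chernoff bound gives
\[
\Pr[a_i<\theta\mu_i/2]\le\exp\big(-s\theta/(8\Lambda)\big)\le n^{-4}.
\]
The same bound holds for columns. So with probability at least $1-2n^{-3}$, every light entry whose row and column are both visible satisfies
\[
H_{ij}\le\Lambda\mu_i\nu_j\le\Gamma a_ib_j\le\sigma a_ib_j,
\]
and is not in $\Omega$. The remaining light entries have total $H$-mass at most $2\theta$. This event does not involve $X$, and so \eqref{eq:overlap} holds for all $X$ simultaneously.

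\medskip
Finally, let $X=B'-B$, which has rank at most $2k$. Since $\min(x,\lambda y)\le(1+\lambda)\min(x,y)$ for nonnegative numbers, \eqref{eq:overlap} holds for this $X$ with right side $5\theta(1+\norm X^p)$. The expression inside the absolute value in \eqref{eq:shift} equals
\[
\sum_{(i,j)\in\Omega}\big(|E_{ij}-X_{ij}|^p-|X_{ij}|^p-|E_{ij}|^p\big).
\]
By \eqref{eq:scalar}, its absolute value is at most $(\eta/2+5\theta C_0\eta^{1-p})(1+\norm X^p)=\eta(1+\norm X^p)$.
\end{proof}

\section{Column and Row Sampling}\label{sec:rowcol}

For a matrix $M$ with $n_1$ rows and a subspace $\U\subseteq\R^{n_1}$, let
\[
\cost(M,\U)=\sum_j\dist(M_{:j},\U)^p,
\]
where distances are measured in $\ell_p$. Thus $\opt_k(M)$ is the least cost of a subspace of dimension at most $k$. The next lemma plays the role that projection-cost preserving sketches \cite{CEM15,MW17} play for the Frobenius norm. Its proof is a covering argument, given in Appendix~\ref{app}.

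\begin{lemma}[Column Sampling]\label{lem:columns}
Let $M\in\R^{n_1\times n_2}$ be $\sigma$-flat and let $0<\zeta,\delta\le1/2$. For some $m=\poly(k/\zeta)\log^2(n_1n_2/\delta)$, one can choose a matrix $S$ that selects and rescales $m$ columns, without querying $M$, so that $MS$ is $2\sigma$-flat and with probability at least $1-\delta$,
\[
|\cost(MS,\U)-\cost(M,\U)|\le\zeta\big(\cost(M,\U)+\sigma\big)
\quad\text{for all $\U$ with }\dim\U\le k .
\]
The time needed is $(n_1+n_2+m)\poly(k\log(n_1n_2))$.
\end{lemma}

The dependence of $m$ on $k$ is a large polynomial, so we must avoid reading the sampled columns in full. The following result lets us do so.

\begin{lemma}[Sampled Regression \cite{WY24}]\label{lem:regress}
Given $U\in\R^{n_1\times k}$, query access to $M\in\R^{n_1\times n_2}$, and $0<\eta,\delta\le1/2$, one can compute $V$ such that, with probability at least $1-\delta$,
\[
\norm{M-UV}^p\le(1+\eta)\min_{V'}\norm{M-UV'}^p .
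\]
The algorithm reads $\kappa\cdot\poly(\log(2k)/(\eta\delta))$ rows of $M$ and takes $(n_1+n_2)\poly(k\log(n_1n_2)/(\eta\delta))$ time.
\end{lemma}

This is the weak coreset theorem for multiple $\ell_p$ regression of \cite{WY24}, which chooses the rows independently of $M$, followed by solving each of the $n_2$ small convex problems to relative error $O(\eta)$. For $p=2$ it is the usual leverage score sampling bound; see, e.g., \cite{CW13}.

\begin{lemma}[Approximating a Flat Matrix]\label{lem:solve}
Let $M\in\R^{n\times n}$ be $\sigma$-flat and let $0<\zeta\le\eta\le1/2$. One can compute a rank-$k$ matrix $Z$ such that, with probability at least $1-1/\log^2n$,
\[
\norm{M-Z}^p\le(1+O(\eta))\opt_k(M)+O(\zeta\sigma).
\]
This takes $n\kappa\cdot\poly(\log n/\eta)+\poly(k\log n/\zeta)$ queries and $n\cdot\poly(k\log n/\zeta)+2^{\poly(k/\zeta)}$ time.
\end{lemma}

\begin{proof}
We apply each of Lemmas~\ref{lem:columns} and~\ref{lem:regress} four times with $\delta=1/(8\log^2n)$, and assume that all eight applications succeed.

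\medskip\noindent\textbf{Shrinking.}
Let $M_0=M$ and $M_{t+1}=(M_tS_t)^T$ for $t=0,1,2,3$, where $S_t$ is given by Lemma~\ref{lem:columns} for $M_t$. Then $M_t$ is $2^t\sigma$-flat, and each of its entries is a known multiple of an entry of $M$. Both dimensions of $M_2$ are $\poly(k\log n/\zeta)$, and both dimensions of $M_4$ are $\poly(k\log\log n/\zeta)$. We read all of $M_2$, which determines $M_3$ and $M_4$. Applying Lemma~\ref{lem:columns} to an optimal subspace for $M_t$ gives
\begin{equation}\label{eq:down}
\opt_k(M_{t+1})\le\opt_k(M_t)+16\zeta\sigma .
\end{equation}

\medskip\noindent\textbf{Solving the small problem.}
Write $M_4=L+F$ as in Definition~\ref{def:flat}, let $D$ be its number of entries, and let $Z^*$ be an optimal rank-$k$ approximation of $M_4$. Then $\norm{Z^*-L}\le2\norm F\le32\sigma^{1/p}$. Enumerate all matrices $X$ with entries in a grid of mesh $\zeta\sigma^{1/p}/D$ on $[-32\sigma^{1/p},32\sigma^{1/p}]$. Let $Z_4$ be the best of the candidates $[L+X]_k$. For the grid point $X$ nearest to $Z^*-L$,
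\[
\norm{[L+X]_k-Z^*}\le\sqrt D\,\norm{[L+X]_k-Z^*}_F\le2\sqrt D\,\norm{L+X-Z^*}_F\le2\zeta\sigma^{1/p}.
\]
Since $\opt_k(M_4)\le16\sigma$, it follows that
\begin{equation}\label{eq:small}
\norm{M_4-Z_4}^p\le\opt_k(M_4)+O(\zeta\sigma).
\end{equation}
The enumeration takes time $2^{\poly(k\log\log n/\zeta)}$. Because $xy\le\max(x,y)^2$, this is at most $2^{\poly(\log\log n)}+2^{\poly(k/\zeta)}=O(n)+2^{\poly(k/\zeta)}$.

\medskip\noindent\textbf{Lifting.}
For $t=3,2,1,0$, let $\U_t$ be the row span of $Z_{t+1}$. Then $\cost(M_tS_t,\U_t)\le\norm{M_{t+1}-Z_{t+1}}^p$. Use Lemma~\ref{lem:regress} to fit the columns of $M_t$ in $\U_t$, and call the result $Z_t$. By Lemma~\ref{lem:columns}, which holds for all subspaces at once,
\[
\norm{M_t-Z_t}^p\le(1+\eta)\cost(M_t,\U_t)\le\frac{1+\eta}{1-\zeta}\Big(\norm{M_{t+1}-Z_{t+1}}^p+8\zeta\sigma\Big).
\]
Together with \eqref{eq:down} and \eqref{eq:small}, this proves the error bound for $Z=Z_0$. Only the steps $t=1$ and $t=0$ make new queries, and each reads $\kappa\cdot\poly(\log n/\eta)$ rows of length $n$.
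\end{proof}

The two accuracy parameters have different roles. We will need $\zeta$ to be polynomially small in $k$, but the part of the query bound that is linear in $n$ involves only $\eta$.

\section{Full Algorithm}\label{sec:full}

We now combine the three steps. Below, $c$ is a small constant and $C$ is a large one.

\paragraph{Algorithm 1.}\textbf{Entrywise $\ell_p$ Approximation of a PSD Matrix}
\begin{enumerate}
\item Compute an envelope $(N,d)$ by Lemma~\ref{lem:env}. If $d=0$ and $\rank(N)\le k$, return $N$.
\item Set $B=[N]_k$ and $\eta=c\epsilon$.
\item Repeat $\lceil C\log n\rceil$ times:
\begin{enumerate}
\item Apply Lemma~\ref{lem:flatten} to $B$ with parameter $\eta$, obtaining a flat matrix $A'$.
\item Apply Lemma~\ref{lem:solve} to $A'$ with parameters $\eta$ and $\zeta=\eta/\Gamma$. Replace $B$ by the result.
\end{enumerate}
\item Return $B$.
\end{enumerate}

\begin{theorem}[Sublinear Time $\ell_p$ Low-Rank Approximation]\label{thm:main}
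Fix $1\le p<\infty$. Given any PSD $A\in\R^{n\times n}$, a rank $k$ and $0<\epsilon<1$, Algorithm~1 can be implemented with
\[
nk^{\max(1,p/2)}\cdot\poly(\log n/\epsilon)+\poly(k\log n/\epsilon)
\]
queries and $n\cdot\poly(k\log n/\epsilon)+2^{\poly(k/\epsilon)}$ time. With probability at least $9/10$, it returns the factors of a rank-$k$ matrix $B$ with $\norm{A-B}_p^p\le(1+\epsilon)\OPT$.
\end{theorem}

We first analyze a single round.

\begin{lemma}[One Round]\label{lem:round}
Suppose that Step 1 finds a valid envelope and $\OPT>0$. With probability at least $1-2/\log^2n$, a round of Step 3 replaces $B$ by a matrix $Z$ with
\[
\norm{A-Z}^p\le\OPT+O(\eta)\norm{A-B}^p .
\]
\end{lemma}

\begin{proof}
Let $e=\norm{A-B}^p\ge\OPT$, and assume that Lemmas~\ref{lem:flatten} and~\ref{lem:solve} succeed. The triangle inequality gives $\norm{B^*-B}^p\le2^pe$. Applying \eqref{eq:shift} with $B'=B^*$,
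\begin{equation}\label{eq:r1}
\opt_k(A')\le\OPT-\Delta+O(\eta e).
\end{equation}
We also have $\opt_k(A')\le\norm{A'-B}^p\le e$ and $\zeta\sigma\le4\eta e$. So Lemma~\ref{lem:solve} gives
\begin{equation}\label{eq:r2}
\norm{A'-Z}^p\le\opt_k(A')+O(\eta e).
\end{equation}
In particular $\norm{Z-B}^p\le2^{p-1}(\norm{A'-Z}^p+\norm{A'-B}^p)=O(e)$. Applying \eqref{eq:shift} with $B'=Z$, and then \eqref{eq:r2} and \eqref{eq:r1},
\[
\norm{A-Z}^p\le\norm{A'-Z}^p+\Delta+O(\eta e)\le\OPT+O(\eta e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the success of Lemma~\ref{lem:env}. By Definition~\ref{def:env}, the test in Step 1 passes exactly when $\OPT=0$, and then $N=A$. So assume $\OPT>0$.

On $n\times n$ matrices, the $\ell_p$ and Frobenius norms are within a factor $n$ of each other. Using $\norm{A-N}^p\le\rho\,\OPT$,
\[
\norm{N-[N]_k}\le n\norm{N-B^*}_F\le n^2\norm{N-B^*}\le n^2(\rho^{1/p}+1)\OPT^{1/p}.
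\]
Hence the matrix in Step 2 has cost $e_0\le n^{O(1)}\OPT$. Let $e_t$ be the cost after $t$ rounds. By Lemma~\ref{lem:round} and the choice of $c$, with probability $1-O(1/\log n)$ every round satisfies $e_{t+1}\le\OPT+\frac\epsilon4e_t$. After $t=\lceil C\log n\rceil$ rounds,
\[
e_t\le\frac{\OPT}{1-\epsilon/4}+\epsilon\,4^{-t}e_0\le(1+\epsilon)\OPT .
\]

We turn to the resources. Steps 1 and 2 take $O(nk\log^2n)$ queries and $n\cdot\poly(k\log n)$ time, since $N$ is in factored form. In each round, whether or not the earlier rounds succeeded, the expected number of queries in Step 3(a) is
\[
O\big(\kappa\,\epsilon^{-4p}\log n\cdot(n+k^p\log^2n)\big),
\]
and the expected time is $n\cdot\poly(k\log n/\epsilon)$. Since $1/\zeta=\poly(k/\epsilon)$, Step 3(b) takes $n\kappa\cdot\poly(\log n/\epsilon)+\poly(k\log n/\epsilon)$ queries and $n\cdot\poly(k\log n/\epsilon)+2^{\poly(k/\epsilon)}$ time. Summing over the rounds gives the stated bounds in expectation. For the exponential term, this uses $x\log n\le x^2+\log^2n$.

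To make the bounds hold in the worst case, we stop the algorithm if it exceeds either of them by a factor $100$. By Markov's inequality the total failure probability is at most $1/50+n^{-2}+O(1/\log n)\le1/10$.
\end{proof}

Exponential time is spent only on the small matrix $M_4$, and any algorithm for general matrices can be used there instead. For $p=1$, Mahankali and Woodruff \cite{MaW21} give a randomized polynomial time algorithm that returns a rank-$k$ matrix of cost at most $\poly(k)\cdot\opt_k$.

\begin{corollary}[Polynomial Dependence on the Rank]\label{cor:poly}
For $p=1$ and any PSD $A$, one can compute in time $n\cdot\poly(k\log n)$ a rank-$k$ matrix $B$ such that $\norm{A-B}_1\le\poly(k)\cdot\OPT$ with probability at least $9/10$.
\end{corollary}

\begin{proof}
Let $\alpha=\poly(k)\ge1$ be the approximation ratio of \cite{MaW21}. In Lemma~\ref{lem:solve}, obtain $Z_4$ by running that algorithm $O(\log n)$ times and keeping the best result. With high probability, the error bound of Lemma~\ref{lem:solve}, and hence \eqref{eq:r2}, then holds with its right side multiplied by $\alpha$. Now $\norm{Z-B}=O(\alpha e)$, and the proof of Lemma~\ref{lem:round} gives
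\[
\norm{A-Z}\le\alpha(\OPT-\Delta)+\Delta+O(\alpha\eta e)\le\alpha\,\OPT+O(\alpha\eta e),
\]
because $\Delta\ge0$. With $\eta=c/\alpha$ the last term is at most $e/4$, and $O(\log n)$ rounds reach cost $2\alpha\,\OPT$.
\end{proof}

\section{Query Lower Bound}\label{sec:lower}

We show that the leading term of Theorem~\ref{thm:main} has the right dependence on $n$ and $k$.

\begin{theorem}\label{thm:lower}
Fix $1\le p<\infty$ and $\alpha\ge1$. Suppose that a randomized algorithm, on every PSD $A\in\R^{n\times n}$, returns with probability at least $2/3$ a matrix $B$, of any rank, with $\norm{A-B}_p^p\le\alpha\cdot\opt_k(A)$. Then it makes $\Omega(\min(nk^{\max(1,p/2)},n^2))$ queries in the worst case.
\end{theorem}

\subsection{Lower Bound Approach}

Give each index $i$ a hidden label $z_i\in[m]$, and let $A_{ij}=\mathbf 1[z_i=z_j]$. This is the Gram matrix of $n$ vectors taken from an orthonormal set of size $m$. Recovering most of the labels takes $\Omega(nm)$ queries. Bounds of this type are known for same-cluster queries and kernel $k$-means \cite{MS17,FWY19}; we include a short proof of the version we need.

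If $m\le k$ then $\OPT=0$, and any approximation reveals the labels. For $p>2$ we can use many more labels. Replacing the orthonormal vectors by random unit vectors in $\R^k$ creates errors of size about $k^{-1/2}$, at a total cost of about $n^2k^{-p/2}$. Getting many labels wrong costs about $n^2/m$, which is larger until $m$ reaches the order of $k^{p/2}$.

\subsection{Recovering a Hidden Partition}

Let $8\le m\le n/2$ and $h=\lfloor n/(2m)\rfloor\ge n/(4m)$. The first $mh$ indices are \emph{anchors}. They have fixed labels, with each label used $h$ times. The other $n'\ge n/2$ indices are \emph{free} and have independent uniform labels. Let $\mathcal D_m$ be the resulting distribution of $A$.

\begin{lemma}\label{lem:partition}
Suppose that an algorithm makes at most $q\le nm/300$ queries to $A\sim\mathcal D_m$ and returns a $0/1$ matrix. With probability at least $1/2$, its output differs from $A$ in at least $n^2/(16m)$ entries.
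\end{lemma}

\begin{proof}
We may assume that the algorithm is deterministic and never queries the diagonal. We give it extra information by \emph{exposing} some indices, that is, announcing their labels. The anchors are exposed at the start. A free index is exposed as soon as it has taken part in a query with answer $1$, or in at least $m/4$ queries with answer $0$.

Given the history, the labels of the unexposed indices are uniform among the assignments consistent with the answers equal to $0$. So, given the history and all other labels, the label of an unexposed index is uniform on a set of size at least $3m/4$. It follows that a query with an unexposed endpoint has answer $1$ with probability at most $4/(3m)$. It also follows that any final guess for the label of an unexposed index is correct with probability at most $4/(3m)\le1/6$.

The expected number of free indices that become exposed is therefore at most
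\[
2q\cdot\frac4{3m}+\frac{2q}{m/4}\le\frac{11q}m\le\frac{n'}{12}.
\]
Thus any rule for guessing the free labels gets at most $n'/12+n'/6=n'/4$ of them right in expectation. With probability at least $1/2$, it gets at least $n'/2\ge n/4$ of them wrong.

Now use the following rule. Each label determines a $0/1$ pattern on the anchor columns, and distinct patterns are at Hamming distance $2h$. For each free $i$, guess the label whose pattern is closest to row $i$ of the output. A wrong guess implies at least $h$ errors in that row. Hence with probability at least $1/2$ there are at least $nh/4\ge n^2/(16m)$ errors.
\end{proof}

\subsection{Reduction to Low-Rank Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor\min(\gamma\kappa,n/2)\rfloor$ for a constant $0<\gamma\le1$ chosen below. If $m<8$, the claimed bound is $\Omega(n)$. This holds because the algorithm must distinguish $A=0$ from $A=e_ie_i^T$ with $i$ random, both of which have $\OPT=0$. So assume $m\ge8$ and draw $A\sim\mathcal D_m$.

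If $p\le2$ then $m\le k$ and $\OPT=0$. If $p>2$, let $g_1,\dots,g_m$ be independent and uniform in $\{\pm k^{-1/2}\}^k$. The matrix with entries $\langle g_{z_i},g_{z_j}\rangle$ has rank at most $k$, and agrees with $A$ whenever $z_i=z_j$. By Khintchine's inequality, $\E|\langle g_a,g_b\rangle|^p\le C_1k^{-p/2}$ for $a\ne b$, with $C_1$ depending only on $p$. So in both cases, for every labeling,
\[
\OPT\le C_1n^2/\kappa\le C_1\gamma n^2/m .
\]
Round each entry of the output $B$ to the nearer of $0$ and $1$. An entry rounded incorrectly contributes at least $2^{-p}$ to $\norm{A-B}^p$. When the algorithm succeeds, the number of incorrect entries is thus at most $2^p\alpha C_1\gamma n^2/m$, which is less than $n^2/(16m)$ for small enough $\gamma$. This happens with probability at least $2/3$, so by Lemma~\ref{lem:partition} the algorithm makes more than $nm/300$ queries.
\end{proof}

\section{Extensions}\label{sec:ext}

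\subsection{Maximum Norm Error}

Let $\norm M_\infty=\max_{i,j}|M_{ij}|$, and let $e_k$ be the minimum of $\norm{A-B}_\infty$ over rank-$k$ matrices $B$. For general matrices, column subset selection achieves error $O(\sqrt k)e_k$ with a logarithmic increase in the rank, after reading the whole input \cite{WY23}. For PSD matrices the envelope alone attains this ratio, and no algorithm with subquadratic query complexity does much better.

\begin{theorem}[Maximum Norm]\label{thm:inf}
For any PSD $A$, the algorithm of Lemma~\ref{lem:env} makes $O(nk\log^2n)$ queries and returns $N$ of rank $O(k\log^2n)$ such that $\norm{A-N}_\infty\le64\sqrt k\,e_k$ with probability at least $1-n^{-2}$. On the other hand, if $\alpha<\frac16\sqrt{k/\ln n}$, then returning a matrix of any rank with error at most $\alpha e_k$, with probability at least $2/3$ on every PSD input, requires $\Omega(n^2)$ queries.
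\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:env}, let $B^*$ attain $e_k$. The trace in \eqref{eq:trace} satisfies
\[
\tr(P\bar E)\le\tr(\bar E)+\norm{I_s-P}_F\norm{\bar E}_F\le se_k+\sqrt k\,se_k\le2\sqrt k\,se_k .
\]
So the sum in \eqref{eq:trace} is at most $s\tau/8$ for $\tau=64\sqrt k\,e_k$. The rest of that argument shows that $d_i\le\tau$ for all $i$, and therefore $\norm{A-N}_\infty\le\tau$.

For the lower bound, let $n\ge16$ and draw $A\sim\mathcal D_m$ with $m=\lfloor n/2\rfloor$. By Hoeffding's inequality and a union bound, there are $g_1,\dots,g_m\in\{\pm k^{-1/2}\}^k$ with $|\langle g_a,g_b\rangle|\le3\sqrt{\ln n/k}$ for all $a\ne b$. Hence $\alpha e_k<1/2$, and rounding a successful output recovers $A$ exactly. Lemma~\ref{lem:partition} gives the bound.
\end{proof}

\subsection{Distance Matrices}

A matrix is a distance matrix of \emph{negative type} if $A_{ij}=\norm{x_i-x_j}_2^2$ for some vectors $x_i$. This class includes the matrices of pairwise Euclidean distances and of pairwise $\ell_1$ distances. As in the Frobenius norm algorithms of \cite{BW18,BCW20}, we use the fact that such a matrix is a known rank-two matrix minus a PSD matrix.

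\begin{corollary}\label{cor:dist}
Theorem~\ref{thm:main} and Corollary~\ref{cor:poly} also hold for distance matrices of negative type.
\end{corollary}

\begin{proof}
Read the first row of $A$, and let $L_{ij}=A_{1i}+A_{1j}$ and $G=L-A$. Then $G_{ij}=2\langle x_i-x_1,x_j-x_1\rangle$, so $G$ is PSD, and each entry of $G$ costs one query to $A$. Also $\opt_{k+2}(G)\le\norm{G-(L-B^*)}^p=\OPT$. Apply Lemma~\ref{lem:env} to $G$ with rank parameter $\min(k+2,n)$, obtaining $(N,d)$. Then $(L-N,d)$ is an envelope for $A$ with $\rho=O(n+k^p\log^2n)$. The rest of Algorithm~1 uses no other property of $A$.
\end{proof}

\appendix
\section{Proof of the Column Sampling Lemma}\label{app}

A subspace of $\R^{n_1}$ has about $n_1k$ parameters, which is too many for a direct union bound. We use Maurey's empirical method to show that the distances from all columns to a given subspace are nearly determined by a few rows. These rows appear only in the analysis.

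\begin{proof}[Proof of Lemma~\ref{lem:columns}]
Scale so that $\sigma=1$, and write $M=L+F$ with $|F_{ij}|^p\le a_ib_j$. Let $Y$ be given by Lemma~\ref{lem:basis} for the row span of $L$. (If $L=0$, let $Y$ be any row vector of norm one.) Draw $j_1,\dots,j_m$ independently from the distribution
\[
\pi_j=\tfrac12\big(b_j+\norm{Y_{:j}}^p\big),
\]
and let column $t$ of $S$ be $e_{j_t}/(m\pi_{j_t})^{1/p}$. This takes the stated time. Since $|(FS)_{it}|^p\le2a_i/m$, the matrix $MS=LS+FS$ is $2$-flat. Columns with $\pi_j=0$ are zero, and we ignore them. For the others, put
\[
y_j=Y_{:j}/(2\pi_j)^{1/p},\qquad z_j=F_{:j}/(2\pi_j)^{1/p}.
\]
Then $\norm{y_j}_\infty\le1$, and we can write $z_j(i)=a_i^{1/p}\bar z_j(i)$ with $|\bar z_j(i)|\le1$. In particular $\norm{z_j}\le1$.

\medskip\noindent\textbf{Reduction to bounded functions.}
Fix $\U$ with $\dim\U\le k$. By Auerbach's lemma and the Hahn--Banach theorem, $\U$ has a basis of unit vectors whose coordinate functionals extend to functionals of norm one on $\ell_p^{n_1}$. Let $U$ have this basis as its columns. Then $\norm x_\infty\le\norm{Ux}$ for all $x$, and there is a projection $Q$ onto $\U$ with $\ell_p$ operator norm at most $k$. It follows that $\norm{(I-Q)w}\le(k+1)\dist(w,\U)$ for every $w$.

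Write $(I-Q)L=G_0Y$. By Lemma~\ref{lem:basis} and the triangle inequality,
\[
\norm{G_0}\le O(k^3)\norm{(I-Q)L}\le O(k^4)\cost(L,\U)^{1/p}\le O(k^4)\big(\cost(M,\U)^{1/p}+1\big).
\]
Let $\lambda=\max(1,\norm{G_0})$, $G=G_0/\lambda$ and $\omega=1/\lambda$. Then $\norm G\le1$, $0<\omega\le1$, and
\begin{equation}\label{eq:lambda}
\lambda^p\le\poly(k)\big(\cost(M,\U)+1\big).
\end{equation}
Pad $G$, $U$ and the $y_j$ with zeros so that they have exactly $k$ columns or coordinates, and define
\[
f_\U(j)=\min_{x\in\R^k}\norm{Gy_j+\omega z_j-Ux}^p .
\]
The column $M_{:j}$ differs from $G_0Y_{:j}+F_{:j}$ by an element of $\U$, so $\dist(M_{:j},\U)^p=2\pi_j\lambda^pf_\U(j)$. Therefore
\begin{equation}\label{eq:means}
\cost(M,\U)=2\lambda^p\E_{j\sim\pi}f_\U(j),\qquad
\cost(MS,\U)=2\lambda^p\cdot\frac1m\sum_{t=1}^mf_\U(j_t).
\end{equation}
We have $\norm{Gy_j+\omega z_j}\le k+1\le2k$. Hence a minimizer has $\norm{Ux}\le4k$, and the minimum may be restricted to $x\in[-4k,4k]^k$.

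\medskip\noindent\textbf{A small cover.}
Let $w$ be the distribution on rows with $w_i$ proportional to $a_i+\norm{G_{i:}}^p+\norm{U_{i:}}^p$. The normalizing constant is at most $k+2\le3k$. So for $w_i>0$, the vector
\[
\xi_i=w_i^{-1/p}\big(G_{i:},\ \omega a_i^{1/p},\ U_{i:}\big)
\]
lies in $[-3k,3k]^{2k+1}$. For $\xi$ in this box and $x\in[-4k,4k]^k$, let
\[
\phi(i,\xi;j,x)=\big|\big\langle\xi,\,(y_j,\ \bar z_j(i),\ -x)\big\rangle\big|^p .
\]
The function $\phi$ does not depend on $\U$. For some $K=\poly(k)$, it takes values in $[0,K]$ and is $K$-Lipschitz in each of $\xi$ and $x$ with respect to the maximum norm. Rows with $w_i=0$ contribute nothing to $\norm{Gy_j+\omega z_j-Ux}^p$, and so
\[
f_\U(j)=\min_{x\in[-4k,4k]^k}\ \E_{i\sim w}\phi(i,\xi_i;j,x).
\]

Let $0<\gamma<1$, and fix grids $\Xi$ and $\mathcal X$ of mesh $\gamma/K$ in the two boxes. Each has $2^{\poly(k/\gamma)}$ points. By Hoeffding's inequality and a union bound over $(j,x)\in[n_2]\times\mathcal X$, for some $h=\poly(k/\gamma)\log(2n_2)$ there exist rows $i_1,\dots,i_h$ such that
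\[
\Big|\frac1h\sum_{l=1}^h\phi(i_l,\xi_{i_l};j,x)-\E_{i\sim w}\phi(i,\xi_i;j,x)\Big|\le\gamma
\qquad\text{for all $j$ and all }x\in\mathcal X .
\]
Restricting the minimum to $\mathcal X$, passing to this average, and rounding each $\xi_{i_l}$ to $\Xi$ each change the value by at most $\gamma$. Hence $f_\U$ is uniformly within $3\gamma$ of a function of the form
\[
j\ \longmapsto\ \min_{x\in\mathcal X}\frac1h\sum_{l=1}^h\phi(i_l,\tilde\xi_l;j,x),
\qquad i_l\in[n_1],\ \tilde\xi_l\in\Xi .
\]
There are at most $(n_1|\Xi|)^h$ such functions. They take values in $[0,K]$, and the collection depends on neither $\U$ nor the sample.

\medskip\noindent\textbf{Union bound.}
Take $m=\poly(k/\gamma)\log^2(n_1n_2/\delta)$. By Hoeffding's inequality, with probability at least $1-\delta$ the sample mean of every function in the collection is within $\gamma$ of its mean under $\pi$. On this event, the sample mean of every $f_\U$ is within $7\gamma$ of its mean. By \eqref{eq:means} and \eqref{eq:lambda},
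\[
|\cost(MS,\U)-\cost(M,\U)|\le14\gamma\lambda^p\le\gamma\cdot\poly(k)\big(\cost(M,\U)+1\big).
\]
Choosing $\gamma=\zeta/\poly(k)$ completes the proof.
\end{proof}

\end{document}
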